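\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Fil}{{\rm Fil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Descent of stratified bundles and period maps}
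\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\to Y\to X$ be morphisms of smooth projective varieties in characteristic $p$ which induce a right exact sequence of \'etale fundamental groups. We prove that a stratified bundle of rank $r$ on $Y$ comes from $X$ if and only if it is trivial on $W$, provided that $p$ exceeds a bound depending only on $r$ and on the degree and ambient dimension of $X\subset\PP^n$ (Theorem \ref{main}). In this range, every morphism to $X$ which is an isomorphism on \'etale fundamental groups induces an equivalence on stratified bundles of rank $r$. The same conclusions hold for all $p$ and $r$ when $Y\to X$ moves in a family dominating $X$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:Y\to X$ be a morphism of smooth projective varieties over an algebraically closed field $k$ of characteristic $p>0$, and let $f_*:\pi_1(Y)\to\pi_1(X)$ be the induced map of \'etale fundamental groups. A stratified bundle on $X$ is an $\sO_X$-coherent $\sD_X$-module. Equivalently, it is a sequence of bundles $E=(E_i)_{i\ge0}$ with isomorphisms $F^*E_{i+1}\cong E_i$, where $F$ is the absolute Frobenius \cite{Gi}. Esnault and Mehta \cite{EM} proved Gieseker's conjecture that all stratified bundles are trivial when $\pi_1(X)=1$. The theorem of Malcev and Grothendieck on complex flat bundles \cite{Gro} suggests three relative statements (see also \cite{Es}):
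\begin{itemize}
\item[(i)] if $f_*$ is trivial, then $f^*$ makes every stratified bundle trivial;
\item[(ii)] if $f_*$ is surjective, then $f^*$ is fully faithful;
\item[(iii)] if $f_*$ is bijective, then $f^*$ is an equivalence.
\end{itemize}

Statement (i) was proved by Sun \cite[Theorem 4.2]{Su} and by Esnault and Srinivas \cite{ES}, and (ii) by Sun and Zhang \cite{SZ}. Statement (iii) was proved for \emph{surjective} $f$ in \cite{SZ}, after work of Biswas, Kumar and Parameswaran on finite maps, and Langer \cite{La3} extended this to normal $Y$. For fibrations there are also descent theorems of dos Santos \cite{dS} and Langer \cite{La3}.

We study a statement which contains both (i) and (iii). Suppose that $g:W\to Y$ is a second morphism and that
\begin{equation}\label{exact}
\pi_1(W)\xrightarrow{g_*}\pi_1(Y)\xrightarrow{f_*}\pi_1(X)\to1
\end{equation}
is \emph{right exact}: $f_*$ is surjective, and its kernel is the closed normal subgroup generated by the image of $g_*$. By (i), a stratified bundle $E$ on $Y$ which comes from $X$ is trivial on $W$. We prove the converse (Theorem \ref{main}) in two cases:
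\begin{itemize}
\item[(a)] $X\subset\PP^n$ has degree $\le d$, the irreducible subquotients of $E$ have rank $\le r$, and $p>p_0(n,d,r)$;
\item[(b)] $p$ and $E$ are arbitrary, and $f$ moves in a family which dominates $X$; for instance, $f(Y)$ contains a very general point of $X$.
\end{itemize}
Taking $W$ to be a point gives (iii) in these cases. In (a) the bound is independent of $Y$, $W$, $f$ and $g$, which need not be bounded or liftable to characteristic zero. We do not settle (iii) for all $f$, all $p$ and all ranks at once, and our bound $p_0$ is not effective.

The obstacle to (iii) is as follows. Sun's representation spaces and Hrushovski's theorem produce, for infinitely many $i$, a semistable bundle $V_i$ on $X$ with $f^*V_i\cong E_i$. To assemble these into a stratified bundle one wants $F^*V_i$ to be semistable again. We only know that it becomes semistable on $Y$, whose image may be a small and rigid subvariety of $X$.

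We show that in large characteristic this is enough (Theorem \ref{frob}). The bundle $F^*V_i$ is flat, and it is a limit of semistable bundles. Over $\CC$, the variation of Hodge structure attached to such a bundle turns out to have a period map with algebraic general fibres, although its monodromy need not be discrete. A multiple of its Griffiths line bundle is therefore numerically effective, after a generically finite base change. Unlike nefness, this property survives reduction modulo $p$, and it controls all $Y$ simultaneously.

Section 2 treats periodic points of representation spaces. Section 3 proves the result on period maps (Proposition \ref{complex}), and Section 4 transfers it to characteristic $p$. The application to stratified bundles is given in Section 5.

\section{Representation spaces and periodic points}

Varieties are irreducible. Smooth projective varieties are given a polarization and a base point, and $f$ and $g$ preserve base points. A \emph{framed bundle} on $(X,\xi)$ is a pair $x=(V,\beta)$, where $V$ is a vector bundle and $\beta:\xi^*V\cong k^r$.

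We call $V$ \emph{admissible} if it is Gieseker semistable, its Chern classes are numerically trivial, and its Jordan--H\"older factors are locally free at $\xi$. An extension of admissible bundles is admissible. Admissibility is open in families of bundles with numerically trivial Chern classes.

By \cite[Theorem 2.3]{Su}, in the form given in \cite[\S1.2]{La3}, admissible framed bundles of rank $r$ have no nontrivial automorphisms and have a quasi-projective fine moduli scheme $R_X$. This scheme also exists for a model of $X$ over a base $S$ of finite type over $\Fpbar$. Let $R_X^\circ\subset R_X$ be the open set where $F^*V$ is admissible. The Frobenius pullback of the universal bundle defines a morphism over $k$ (or $S$),
$$\phi:R^\circ_X\to R_X,\qquad x\mapsto F^*x.$$
A $k$-point $x$ is \emph{periodic} if all its iterates are defined and $\phi^b(x)=x$ for some $b>0$. We collect three known results.

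\begin{lem}\label{known}
\begin{itemize}
\item[(1)] Let $E$ be a stratified bundle. Then $E_i$ is admissible for $i\gg0$. If $E$ is irreducible, then $E_i$ is slope stable for $i\gg0$.
\item[(2)] A continuous representation $\rho:\pi_1(X)\to{\rm GL}_r(k)$, with $k$ discrete, defines a framed bundle $x_\rho=(V_\rho,\beta_\rho)$. The functor $\rho\mapsto V_\rho$ is exact, fully faithful and compatible with pullback. The periodic points of $R_X$ are the $x_\rho$ for which $\rho$ has values in ${\rm GL}_r(\Fpbar)$.
\item[(3)] Let $\psi$ be a dominant rational self-map of a variety over $\Fpbar$. Every nonempty open set on which $\psi$ is defined contains an entire periodic orbit.
\end{itemize}
\end{lem}

For (1) see \cite[Corollary 2.2, Proposition 2.3]{EM} or \cite[Proposition 6.3]{LZ}. Part (2) is the theorem of Lange and Stuhler \cite{LS}, together with the fact that $F^*$ raises the entries of $\rho$ to the $p$-th power. Part (3) follows from Hrushovski's theorem \cite{H,Va}; see the proof of \cite[Lemma 3.6]{Su}.

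An \emph{$F$-sequence} is a sequence of framed bundles $(z_i)$ with $F^*z_{i+1}\cong z_i$. A stratified bundle $E$ with a frame of $E_0$ gives an $F$-sequence \cite[Lemma 3.3]{Su}. Its terms lie in $R_X$ for $i\gg0$. As these terms have no automorphisms, their isomorphism classes determine the framed stratified bundle. We use the same terminology for a finite product $R$ of representation spaces, of possibly different varieties and ranks.

The next proposition is a form of \cite[Theorem 3.7]{Su} in which the periodic points lie over $k$ itself.

\begin{prop}\label{dense}
Let $(z_i)$ be an $F$-sequence in $R$, and put
$$N=\bigcap_m\overline{\{z_i\mid i\ge m\}}.$$
Then periodic points are dense in $N$. Consequently, a constructible subset of $R$ which contains all periodic points contains $z_i$ for infinitely many $i$.
\end{prop}

\begin{proof}
After dropping finitely many terms, every tail of the sequence is a dense subset of $N$. Thus $\phi$ maps a dense open subset of $N$ dominantly to $N$, and so it permutes the generic points of $N$. A power $\psi$ of $\phi$ induces a dominant rational self-map of each component.

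Let $U$ be a nonempty smooth open subset of a component, on which $\psi$ is defined as a composite. Spread everything out over a variety $S$ over $\Fpbar$ with $\Fpbar(S)\subset k$, so that $U_S\to S$ is smooth. By Lemma \ref{known}(3) there is $u\in U_S(\Fpbar)$ whose orbit stays in $U_S$, with $\psi^b(u)=u$ for some $b>0$.

The differential of $\phi$ along the fibres over $S$ is zero, because the absolute Frobenius of $X_s\times\Spec\Fpbar[\epsilon]/(\epsilon^2)$ factors through $X_s$. By the Jacobian criterion, the fixed scheme of $\psi^b$ in $U_S$ is \'etale over $S$ at $u$. It therefore meets the generic fibre, and $U$ contains a periodic $k$-point.

A constructible set containing all periodic points thus contains a dense open subset of $N$. Such a subset meets every tail of the sequence.
\end{proof}

We will apply this to conditions expressing the existence of sections, isomorphisms or exact sequences. They are constructible by Chevalley's theorem, since homomorphisms between two families of bundles are parametrized by a scheme of finite type.

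\begin{lem}\label{unique}
Assume that $f_*:\pi_1(Y)\to\pi_1(X)$ is surjective.
\begin{itemize}
\item[(1)] {\rm(Sun--Zhang \cite{SZ})} The functor $f^*$ is fully faithful on stratified bundles.
\item[(2)] Let $k\subset K_0\subset K$ be algebraically closed fields and $(x_i)$ an $F$-sequence on $X_K$. If $f^*x_i\in R_Y(K_0)$ for $i\gg0$, then all $x_i$ are defined over $K_0$.
\end{itemize}
\end{lem}

\begin{proof}
The map $H^0(X,V)\to H^0(Y,f^*V)$ is bijective at periodic points. So, for a stratified bundle $G$, it is bijective for $V=G_i$ and infinitely many $i$. Since ${\rm Hom}(\sO_X,G)=\varprojlim H^0(X,G_i)$, we obtain (1) by taking for $G$ an internal Hom.

The hypothesis on $f_*$ is unchanged by extension to $K$. An automorphism of $K/K_0$ takes $(x_i)$ to an $F$-sequence with the same pullback to $Y_K$. By (1) the two sequences are isomorphic. The fixed field of ${\rm Aut}(K/K_0)$ is $K_0$, so $x_i\in R_X(K_0)$ for $i\gg0$. This gives (2).
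\end{proof}

\begin{lem}\label{lift}
Assume that $f_*$ is surjective. Let $E$ be a stratified bundle on $Y$ with $F$-sequence $(y_i)$. Suppose we are given nonempty constructible sets $C_i\subset R_X$, for $i$ in an infinite set $I$, such that
$$f^*x\cong y_j\quad\text{and}\quad (F^*)^{j-i}x\in C_i$$
for all $i\le j$ in $I$ and all $x\in C_j(k)$. Then $E\cong f^*G$ for a stratified bundle $G$ on $X$.
\end{lem}

\begin{proof}
The hypotheses persist over an uncountable algebraically closed field $K\supset k$. Over $K$, a decreasing sequence of nonempty constructible sets has a common $K$-point. Hence the intersection $C_i^\infty$ of the images of all $C_j(K)$ in $C_i(K)$ is nonempty. The same fact, applied to fibres, shows that the maps $C_j^\infty\to C_i^\infty$ are surjective.

We obtain a compatible system of $K$-points, and so an $F$-sequence $(x_i)$ on $X_K$ with $f^*x_i\cong y_i$. It is defined over $k$ by Lemma \ref{unique}(2).
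\end{proof}

\section{Limits of semistable bundles and period maps}

In this section the ground field is $\CC$, and $A=\CC[[t]]$. Let $\VV$ be a polarized complex variation of Hodge structure on a smooth projective variety $Z$. Denote its Hodge bundles by $H^j$ and its Higgs field by $\theta:H^j\to H^{j-1}\otimes\Omega^1_Z$. We use the following standard facts (\cite{Gr}, \cite{De}, \cite[\S4]{Si1}).
\begin{itemize}
\item The flat connection is $D+\theta+\theta^*$, where $D$ is the Chern connection of $\bigoplus H^j$. The curvature of $D$ is $-[\theta,\theta^*]$.
\item The Griffiths line bundle $\lambda=\bigotimes_j(\det H^j)^{\otimes j}$ has a semipositive curvature form $\omega$. The kernel of $\omega$ is $\ker\theta\subset T_Z$, which is also the kernel of the differential of the period map.
\item The monodromy is semisimple, and the Hodge components of a global flat section are flat (theorem of the fixed part).
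\end{itemize}
Let $\nu$ be the generic rank of $\omega$, and $Z^\circ$ the Zariski open set where the rank is $\nu$. On $Z^\circ$ the subbundle $\ker\theta$ is a foliation, whose leaves we call the \emph{leaves of $\VV$}. A \emph{unitary bundle} is the holomorphic bundle of a unitary local system.

\begin{defn}
We say that $\VV$ satisfies condition $(*)$ if there are vector bundles $\sB$ and $\sB'$ on $Z\times\Spec A$, with isomorphic generic fibres, whose special fibres $B$ and $B'$ have the following properties:
\begin{itemize}
\item[(1)] $B'$ is a successive extension of unitary bundles;
\item[(2)] $B$ is a successive extension of direct summands of the $H^j$;
\item[(3)] $\lambda$ is a tensor product of determinants of subbundles of $B$.
\end{itemize}
\end{defn}

Condition $(*)$ is preserved by pullback along any morphism of smooth projective varieties.

\begin{lem}\label{section}
Suppose that $\VV$ satisfies $(*)$ and $\nu>0$. Then there are nonzero maps $U\to L\to H$, where $U$ is a unitary bundle, $L$ is a line bundle of positive degree, and $H$ is a Hodge bundle of a tensor power $\VV^{\otimes m}$.
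\end{lem}

\begin{proof}
After rescaling the isomorphism of generic fibres, we have $t^{e-1}\sB\subset\sB'\subset\sB$ for some $e\ge1$. Put $Q=\sB'/t^e\sB$. The dimension of the fibre of $Q$ at any point of $Z$ is the order in $t$ of the determinant of $t^e\sB\to\sB'$. So $Q$ is a vector bundle on $Z$, say of rank $m$. We have maps of $\sO_Z$-modules
$$\sB'/t^e\sB'\twoheadrightarrow Q\hookrightarrow\sB/t^e\sB,\qquad B\cong t^{e-1}\sB/t^e\sB\subset Q.$$

The bundle $\sB'/t^e\sB'$ is slope semistable of degree $0$, so $\deg Q\ge0$. If $\deg Q=0$, then $Q$ is slope semistable and all subbundles of $B$ have degree $\le0$. This is impossible, since $\deg\lambda>0$. Thus $L=\det Q$ has positive degree.

Now $L$ is a quotient of $(\sB'/t^e\sB')^{\otimes m}$ and a subsheaf of $(\sB/t^e\sB)^{\otimes m}$, the tensor products being over $\sO_Z$. The first bundle has a filtration with unitary quotients. The second has a filtration whose quotients embed in Hodge bundles of $\VV^{\otimes m}$. Take the first step of the former which maps nontrivially to $L$, and the first step of the latter which contains $L$. Their graded pieces give the required maps.
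\end{proof}

The next lemma is the main point of this section. Its first step is an integration by parts of the kind used in \cite{Dem}. Its second step is Cartan's method of prolongation, and is close in spirit to the Ax--Schanuel theorem of \cite{BCFN}.

\begin{lem}\label{integral}
Suppose that $\VV$ satisfies $(*)$ and $\nu>0$. Then some nonconstant rational function on $Z$ is constant along the leaves of $\VV$.
\end{lem}

\begin{proof}
Assume that there is no such function. In particular $\nu<\dim Z$. Let $\sigma\ne0$ be the composite $U\to L\to H$ of Lemma \ref{section}. Regard the local system $\UU$ of $U$ as a variation of type $(0,0)$. Then $\sigma$ is a holomorphic section of a Hodge bundle of $\UU^\vee\otimes\VV^{\otimes m}$, say the $j$-th one.

\smallskip
\emph{Step 1: $\sigma$ is flat along the leaves.} If $\Theta$ is the curvature of this Hodge bundle, then
$$i\partial\bar\partial|\sigma|^2=i\langle D\sigma,D\sigma\rangle-\langle i\Theta\sigma,\sigma\rangle .$$
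At a point of $Z^\circ$, both $\Theta$ and $\omega$ are $(1,1)$-forms on the $\nu$-dimensional space $T_Z/\ker\theta$. Hence $\Theta\wedge\omega^\nu=0$. For a K\"ahler form $\kappa$, Stokes' theorem gives
$$\int_Z i\langle D\sigma,D\sigma\rangle\wedge\omega^\nu\wedge\kappa^{\dim Z-\nu-1}=0 .$$
The integrand is nonnegative, so $D\sigma$ vanishes on $\ker\theta$ over $Z^\circ$. Along the leaves, $D$ agrees with the flat connection.

Let $\VV_0$ and $\UU_0$ be the spaces of flat sections on the universal cover $\widetilde Z$. Let $\mathbf G$ be the Zariski closure of the monodromy group of $\VV\oplus\UU$. It is reductive, and we write $\fg$ for its Lie algebra. Let $J_0$ be the smooth $\mathbf G$-variety of pairs $(\Fil,w)$, where $\Fil$ is a flag in $\VV_0$ of the same type as the Hodge filtration, and
$$w\in{\rm Hom}\bigl(\UU_0,{\rm gr}^j_{\Fil}(\VV_0^{\otimes m})\bigr).$$
The period map and $\sigma$ define a holomorphic map $\Phi_0:\widetilde Z\to J_0$, equivariant for the monodromy. We have shown that $\ker d\Phi_0=\ker\theta$ over $Z^\circ$.

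\smallskip
\emph{Step 2: $\Phi_0$ is homogeneous.} Inductively, let $J_{s+1}\to J_s$ be the Grassmann bundle of $\nu$-planes in the tangent bundle of $J_s$. Over $Z^\circ$ put $\Phi_{s+1}(z)=\im d_z\Phi_s$. Locally, each $\Phi_s$ factors through an immersion of the space of leaves, so it has rank $\nu$. Being defined by derivatives of $\Phi_0$, it is a meromorphic map on all of $\widetilde Z$.

The Zariski closure $S_s$ of the image of $\Phi_s$ is irreducible and $\mathbf G$-stable. A $\mathbf G$-invariant rational function on $S_s$ gives a meromorphic, hence rational, function on $Z$ which is constant along the leaves. By our assumption it is constant. By Rosenlicht's theorem on rational invariants, $S_s$ contains a dense open orbit $O_s$.

The projections $O_{s+1}\to O_s$ are surjective. The stabilizers of a compatible sequence of points form a decreasing chain of algebraic groups. So we can fix $s$ such that $O_{s+1}\to O_s$ is an isomorphism. The set $\Omega=\Phi_{s+1}^{-1}(O_{s+1})$ is open, dense, connected and stable under deck transformations. The inverse of $O_{s+1}\to O_s$ is a $\mathbf G$-invariant field $P$ of $\nu$-planes with
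$$P_{\Phi_s(z)}=\im d_z\Phi_s\qquad(z\in\Omega).$$
Thus $P$ is tangent to $O_s$ and has an integral manifold through one point. By homogeneity it has one through every point, so it is integrable.

It follows that $\fh_o=\{v\in\fg\mid v\cdot o\in P_o\}$ is a Lie subalgebra for each $o\in O_s$. The leaf of $P$ through $o$ is the orbit of the corresponding connected Lie subgroup. Since $\fh_{\gamma o}={\rm Ad}(\gamma)\fh_o$, this subalgebra is constant along the leaf.

The set $\Phi_s(\Omega)$ lies in one leaf. So $\fh=\fh_{\Phi_s(z)}$ is independent of $z\in\Omega$. It is therefore normalized by the monodromy, and is an ideal of $\fg$. Let $\mathbf H$ be the connected Lie subgroup with Lie algebra $\fh$. Projecting to $J_0$, we get for every $z\in\Omega$
\begin{equation}\label{orbit}
\Phi_0(\Omega)\subset\mathbf H\cdot\Phi_0(z),\qquad \fh\cdot\Phi_0(z)=\im d_z\Phi_0 .
\end{equation}

\smallskip
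\emph{Step 3: the contradiction.} Fix $z\in\Omega$ such that $\Phi_0(z)=(\Fil,w)$ has $w\ne0$. Then $w$ has rank one.

The Hodge decomposition at $z$ defines an action of $\CC^*$ on $\VV_0\oplus\UU_0$, trivial on $\UU_0$. By the theorem of the fixed part, it preserves the spaces of $\mathbf G$-invariant tensors. Hence it normalizes the reductive group $\mathbf G$. It acts trivially on the centre of $\fg$ and preserves each simple ideal. Thus $\fh$ is graded, and the stabilizer of $\Fil$ in $\fh$ is the parabolic subalgebra $\fp=\fh^{\ge0}$.

The period map alone has rank $\nu$ at $z$. So \eqref{orbit} shows that $\fp$ fixes the pair $(\Fil,w)$. The orbit $\mathbf H\cdot(\Fil,w)$ is therefore compact, and by continuity it contains $\Phi_0(\widetilde Z)$. Hence $\sigma$ vanishes nowhere.

On the other hand, $\fp$ preserves the hyperplane $\ker w\subset\UU_0$, and $\fh^{<0}$ acts trivially on $\UU_0$. So $\mathbf H$ preserves this hyperplane. By \eqref{orbit}, the kernel of $\sigma$ is then constant on $\Omega$, and so is invariant under the monodromy. Thus $U\to L$ factors through a flat line bundle. Since $\deg L>0$, this map has a zero, and so does $\sigma$. This is a contradiction.
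\end{proof}

\begin{lem}\label{abundant}
Suppose that $\VV$ satisfies $(*)$ and $\nu>0$. Then there are a smooth projective variety $Z'$, a generically finite surjection $a:Z'\to Z$, a nonconstant morphism $b:Z'\to\PP^l$ and an effective divisor $\Delta$ on $Z'$, such that a positive power of $a^*\lambda$ is algebraically equivalent to $b^*\sO(1)\otimes\sO(\Delta)$.
\end{lem}

\begin{proof}
We first show, by induction on $\dim Z$, that under $(*)$ the foliation is given by the fibres of a rational map. This is clear if $\nu=0$. Otherwise, after blowing up $Z$, Lemma \ref{integral} gives a nonconstant morphism $Z\to\PP^1$ which is constant on leaves. The components of its general fibres are smooth and satisfy $(*)$. By induction their general leaves are algebraic.

So the points of $Z^\circ$ with algebraic leaf do not lie in a countable union of proper subvarieties. The Hilbert scheme has countably many components, and being the closure of a leaf is a constructible condition on each. Hence one family of leaf closures covers a dense subset of $Z$. Each point of $Z^\circ$ lies on only one leaf, so this family defines the required rational map.

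After a further blow-up we have a surjection $q:Z\to T$, with $\dim T=\nu$, whose general fibres are connected and tangent to $\ker\omega$. Since $\omega$ is closed, over a dense open subset of $T$ it is the pullback of a form on $T$.

Let $T'\subset Z$ be a general complete intersection of dimension $\nu$. Let $Z'$ be a resolution of the main component of $Z\times_TT'$, with projections $a$ to $Z$ and $b'$ to $T'$. Then $a^*\omega=b'^*(\omega|_{T'})$ on a dense open set, hence everywhere. So $a^*\lambda$ and $b'^*(\lambda|_{T'})$ are numerically equivalent, and suitable powers of them are algebraically equivalent.

Finally, $\lambda|_{T'}$ is nef and $\int_{T'}\omega^\nu>0$, so $\lambda|_{T'}$ is big. By Kodaira's lemma, a multiple of it is the sum of a very ample and an effective divisor. Their pullbacks give $b$ and $\Delta$.
\end{proof}

\begin{prop}\label{complex}
Let $B$ be a vector bundle on a smooth complex projective variety $X$. Assume that $B$ has an integrable connection, and that it is the special fibre of a bundle $\sB$ on $X\times\Spec A$ with slope semistable generic fibre. Then there is a tensor product $\lambda$ of determinants of subbundles of $B$ such that the following holds for every morphism $h:Z\to X$ from a smooth projective variety.
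\begin{itemize}
\item[(1)] If $h^*\lambda$ is not numerically trivial, it satisfies the conclusion of Lemma \ref{abundant}.
\item[(2)] If $h^*\lambda$ is numerically trivial and $\pi_1(Z)\to\pi_1(X)$ is surjective, then $B$ is a successive extension of slope stable bundles with vanishing rational Chern classes.
\end{itemize}
\end{prop}

\begin{proof}
We use Simpson's theorem \cite[Theorem 2]{Si1}: a torsion free slope semistable Higgs sheaf with vanishing rational Chern classes is a successive extension of stable Higgs \emph{bundles} with vanishing Chern classes.

The flat bundle $B$ has a Griffiths transverse filtration $B=B^0\supset B^1\supset\cdots$ whose graded Higgs sheaf is torsion free and slope semistable. See \cite{Si2} for curves, and \cite[Theorem 5.5]{La2} or \cite[Theorem A.4]{LSZ} in general. Simpson's theorem applies to this Higgs sheaf. Its socle filtration is canonical, hence graded. The quotients of that filtration are polystable systems of Hodge bundles with vanishing Chern classes, so they come from polarized variations of Hodge structure \cite[\S4]{Si1}. Let $\VV$ be the direct sum of these variations. Its Griffiths line bundle is $\lambda=\bigotimes_{j\ge1}\det B^j$.

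By Langton's theorem \cite{Lt}, the generic fibre of $\sB$ has an $A$-flat model $\sB'$ whose special fibre $B'$ is torsion free and slope semistable. Apply Simpson's theorem with zero Higgs field. It shows that $B'$ is a successive extension of stable bundles with vanishing Chern classes, and such bundles are unitary. In particular $\sB'$ is locally free. Thus $\VV$ satisfies $(*)$, and (1) is Lemma \ref{abundant} for $h^*\VV$.

In case (2) we have $h^*\omega=0$, so the Hodge decomposition of $h^*\VV$ is flat. At a point of $h(Z)$, let $\varepsilon$ be the endomorphism acting by $j$ on the $j$-th Hodge component. It is invariant under $\pi_1^{\rm top}(Z)$. A homomorphism of finitely generated groups which is surjective on profinite completions does not change the invariants of finite-dimensional representations \cite{Gro}. So $\varepsilon$ extends to a flat endomorphism of $\VV$ on $X$.

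By the theorem of the fixed part, $\varepsilon$ has type $(0,0)$ everywhere. Its eigenspaces are therefore subvariations, each with a single Hodge type. So the Hodge bundles of $\VV$ are unitary, and (2) follows.
\end{proof}

\section{Semistability and Frobenius map}

We return to characteristic $p$. A subvariety of $\PP^n$ is polarized by $\sO(1)$.

\begin{thm}\label{frob}
For all $n,d,r$ there is an integer $p_0=p_0(n,d,r)$ with the following property. Let $k$ be algebraically closed of characteristic $p>p_0$, and let $X\subset\PP^n_k$ be a smooth projective variety of degree $\le d$. Let $(V,\beta)$ be a $k$-point of the closure of $R_X^\circ$ in $R_X$, of rank $\le r$. Let $f:Y\to X$ be any morphism from a smooth polarized projective variety such that $f_*$ is surjective. If $f^*F^*V$ is slope semistable, then $F^*V$ is admissible.
\end{thm}

When $Y$ is a point, the semistability hypothesis is understood to be empty.

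\begin{proof}
We may fix the rank $r$ and assume $\dim X>0$.

\smallskip
\emph{Step 1: a bounded family.} The varieties $X$ occur as geometric fibres of a smooth projective family over a scheme $S$ of finite type over $\mathbb Z$. So there is a single $c>0$ such that $T_X(c)$ is globally generated for all of them. Then $\Omega_X^1$ embeds in a sum of copies of $\sO_X(c)$.

The bundle $B=F^*V$ has its canonical connection. No proper nonzero step $B_j$ of its Harder--Narasimhan filtration is horizontal, since it would descend and destabilize $V$. Hence $B_j\to(B/B_j)\otimes\Omega^1_X$ is nonzero, and consecutive slopes differ by at most $cd$. This gives the usual estimate $\mu_{\max}(B)\le(r-1)cd$. The Hilbert polynomial of $B$ is that of $\sO_X^{\oplus r}$.

Torsion free sheaves on the fibres of a projective family, with given Hilbert polynomial and with $\mu_{\max}$ bounded above, form a bounded family, also in mixed characteristic \cite[Theorem 4.4]{La1}. So all the bundles $B$ are $m$-regular for a fixed $m$. A basis of $H^0(B(m))$ makes $B$ a point of a scheme $\sQ\to S$ of finite type, namely the locus of locally free quotients in a finite union of relative Quot schemes.

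Let $\sQ^{ss}\subset\sQ$ be the open set of Gieseker semistable bundles. Let $\sQ'\subset\sQ$ be the set of points whose bundle has an integrable connection and which lie in the closure of $\sQ^{ss}_s$ in their own fibre $\sQ_s$. Both conditions are constructible. For the second, use Noetherian induction and the fact that closure commutes with passage to fibres over a dense open subset of the base.

Our bundles $B$ give points of $\sQ'$. Indeed, near $(V,\beta)$ the Frobenius pullback of the universal bundle defines a map from $R_X$ to a geometric fibre of $\sQ$, and this map sends $R_X^\circ$ into $\sQ^{ss}$.

\smallskip
\emph{Step 2: passage to $\CC$.} Suppose that there are counterexamples $(k_i,X_i,B_i,f_i:Y_i\to X_i)$ whose characteristics tend to infinity. We may take the fields $k_i$ countable. Fix a nonprincipal ultrafilter, to which ``almost all'' will refer. The ultraproduct of the $k_i$ is algebraically closed of characteristic zero and has the cardinality of the continuum. We identify it with $\CC$.

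Any finite diagram of complex varieties and coherent sheaves is defined over a finitely generated ring $\Lambda\subset\CC$. The inclusion of $\Lambda$ is induced by homomorphisms $\Lambda\to k_i$, for almost all $i$. Any given dense open subset of $\Spec\Lambda$ contains almost all of the resulting points. We denote the specializations of the diagram by a subscript $i$. They inherit, for almost all $i$, each property which spreads out from the generic fibre. Conversely, a sequence of $k_i$-points of a scheme of finite type defines a complex point.

In particular, our points of $\sQ'(k_i)$ define a point of $\sQ'(\CC)$. This is a pair $(X,B)$ which specializes to $(X_i,B_i)$ and satisfies the hypotheses of Proposition \ref{complex}. Let $\lambda$ be the line bundle given there.

The $Y_i$ need not be bounded, so we replace them as follows. Let $Z_0\subset X$ be a minimal closed subset such that $f_i(Y_i)\subset Z_{0,i}$ for almost all $i$. It is irreducible, because the $Y_i$ are. Let $h:Z\to Z_0\subset X$ be a projective resolution.

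By minimality, $f_i(Y_i)$ meets the locus over which $Z_i\to Z_{0,i}$ is an isomorphism. So $f_i$ lifts to $Z_i$ on a dense open subset of $Y_i$. The fundamental group of that subset surjects onto $\pi_1(Y_i)$. Hence $\pi_1(Z_i)\to\pi_1(X_i)$ is surjective for almost all $i$. Then $\pi_1(Z)\to\pi_1(X)$ is surjective too: a connected finite \'etale cover of $X$ with disconnected pullback to $Z$ would specialize to such a cover of $X_i$.

\smallskip
\emph{Step 3: $h^*\lambda$ is numerically trivial.} Suppose not, and take $a:Z'\to Z$, $b$ and $\Delta$ from Proposition \ref{complex}(1). Choose a closed subvariety $Y_i'\subset Y_i\times_{X_i}Z_i'$ which is generically finite and surjective over $Y_i$.

The set $ha(\Delta)$ has smaller dimension than $Z_0$. So, by minimality, $Y_i'$ does not map into $\Delta_i$ for almost all $i$. Likewise $b_i$ is nonconstant on $Y_i'$ for almost all $i$. Otherwise its values would define a point $u\in\PP^l(\CC)$, and $ha(b^{-1}(u))$ would contradict minimality. In particular $\dim Y_i>0$.

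Compute degrees on $Y_i'$ with the pullback of the polarization of $Y_i$. The pullback of $\Delta_i$ is effective, so it has degree $\ge0$. The pullback of $b_i^*\sO(1)$ has degree $>0$, because it has a nonzero section vanishing at a point where $Y_i'\to Y_i$ is quasi-finite. Therefore $\deg f_i^*\lambda_i>0$.

But $f_i^*\lambda_i$ is a product of determinants of subbundles of $f_i^*B_i$, which is slope semistable of degree $0$. This is a contradiction.

\smallskip
Proposition \ref{complex}(2) now shows that $B$ is a successive extension of slope stable bundles with the reduced Hilbert polynomial of $\sO_X$. By openness of stability, the same holds for almost all $B_i$. These $B_i$ are then admissible, contrary to their choice.
\end{proof}

\section{An application to stratified bundles}

\begin{defn}
A morphism $f:Y\to X$ of smooth projective varieties is \emph{movable} if there are a smooth projective family $\sY\to T$ with connected fibres over a variety $T$, and a dominant morphism $\sY\to X$ whose restriction to one closed fibre is $f$.
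\end{defn}

Surjective morphisms are movable. So is the inclusion of a smooth connected fibre of a flat morphism $X\to T$. Suppose next that $X$ is defined over an algebraically closed field $k_0\subset k$, and that $f(Y)$ lies in no proper closed subset defined over $k_0$. Spreading $f$ out over a $k_0$-variety shows that $f$ is movable. Since $k_0$ can be taken countable, the images of all non-movable morphisms lie in a fixed countable union of proper subvarieties of $X$.

\begin{thm}\label{main}
Let $W\xrightarrow{g}Y\xrightarrow{f}X$ be morphisms of smooth projective varieties over an algebraically closed field of characteristic $p>0$, such that \eqref{exact} is right exact. Let $E$ be a stratified bundle on $Y$. Assume one of the following:
\begin{itemize}
\item[(a)] $X\subset\PP^n$ has degree $\le d$, the irreducible subquotients of $E$ have rank $\le r$, and $p>p_0(n,d,r)$;
\item[(b)] $f$ is movable.
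\end{itemize}
Then $E\cong f^*G$ for a stratified bundle $G$ on $X$ if and only if $g^*E$ is trivial. The pair consisting of $G$ and this isomorphism is unique up to unique isomorphism.
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{unique}(1). Necessity is \cite[Theorem 4.2]{Su} applied to $fg$. It also follows from Proposition \ref{dense}, because $(fg)^*V$ is trivial at all periodic points of $R_X$.

Assume that $g^*E$ is trivial, and let $y_i=(E_i,\beta_i)$ be an $F$-sequence of $E$. We consider only indices so large that Lemma \ref{known}(1) applies to the stratified bundles involved. Right exactness and Lemma \ref{known}(2) give:
\begin{itemize}
\item[$(\dagger)$] a periodic point of $R_Y$ whose bundle is trivial on $W$ is the pullback of a periodic point of $R_X$.
\end{itemize}

\smallskip
\emph{Step 1: reduction to irreducible $E$.} Subquotients of $E$ are trivial on $W$. By induction on the length, it suffices to treat irreducible $E$ and extensions
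$$0\to f^*G'\to E\to f^*G''\to0 .$$
For such an extension, consider triples $(y,x',x'')$ in the product of the representation spaces corresponding to $E$, $G'$ and $G''$. Impose the following constructible condition: if $y$ is trivial on $W$ and is an extension of $f^*x''$ by $f^*x'$, then $y\cong f^*x$ for some $x\in R_X$ which is an extension of $x''$ by $x'$. Here extensions refer to the underlying bundles.

Periodic triples satisfy this condition. Indeed, $y$ descends by $(\dagger)$. The extension comes from an exact sequence of representations of $\pi_1(Y)$, which is also one of representations of $\pi_1(X)$.

By Proposition \ref{dense}, the set
$$C_i=\{(V,\beta)\in R_X\mid f^*(V,\beta)\cong y_i,\ V\text{ is an extension of }G_i''\text{ by }G_i'\}$$
is nonempty for infinitely many $i$. Since $F^*$ is exact and extensions of admissible bundles are admissible, $F^*$ maps $C_{i+1}$ to $C_i$. So Lemma \ref{lift} applies. From now on $E$ is irreducible.

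\smallskip
\emph{Step 2: case {\rm(a)}.} Let $\overline P\subset R_X$ be the closure of the set of periodic points. It lies in the closure of $R_X^\circ$, and $\phi(\overline P\cap R_X^\circ)\subset\overline P$. Put
$$C_i=\{x\in\overline P\mid f^*x\cong y_i\}.$$
The points of $R_Y$ which are nontrivial on $W$ or are pullbacks of points of $\overline P$ form a constructible set. By $(\dagger)$ it contains all periodic points. Hence $C_i\ne\emptyset$ for infinitely many $i$.

Let $x=(V,\beta)\in C_{i+1}$. Then $f^*F^*V\cong E_i$ is slope semistable, so $x\in R_X^\circ$ by Theorem \ref{frob}. Thus $F^*x\in C_i$, and Lemma \ref{lift} applies.

\smallskip
\emph{Step 3: case {\rm(b)}.} Polarize $Y$ by a relatively ample bundle on $\sY$. Let $N\subset R_Y$ be the closed set attached to $(y_i)$ in Proposition \ref{dense}. Let $\Pi$ be the set of periodic points $x\in R_X$ with $f^*x\in N$. Let $M$ be the closure of $\Pi$ in the open subset of $R_X$ where $f^*V$ is admissible.

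Triviality on $W$ holds at all $y_i$, hence on a dense open subset of $N$. By Proposition \ref{dense} and $(\dagger)$, the morphism $f^*:M\to N$ is dominant.

We claim that $f^*$ is generically finite on every component of $M$. Since $\phi$ permutes $\Pi$, it permutes the generic points of $M$. So a geometric generic point $x_0$ of a component begins an $F$-sequence $(x_i)$ of generic points of $M$. The transcendence degree of $k(f^*x_i)$ over $k$ is nondecreasing and periodic in $i$, hence constant. Thus all $f^*x_i$ are defined over the algebraic closure of $k(f^*x_0)$. By Lemma \ref{unique}(2), so is $x_0$. This proves the claim.

Consequently $M\to N$ is finite and surjective over a dense open set $U\subset N$. The set $I=\{i\mid y_i\in U\}$ is infinite. For $i\in I$, let $C_i$ be the fibre of $M$ over $y_i$.

Let $i<j$ be in $I$, and let $x=(V,\beta)\in C_j$. Choose an arc $\gamma:\Spec k[[t]]\to M$ centred at $x$, whose generic point lies in the dense open set where $\phi^{j-i}$ is defined with values in $M$. The arc $\phi^{j-i}f^*\gamma$ in $N$ is defined also at $t=0$, where its value is $y_i\in U$. By finiteness, $\phi^{j-i}\gamma$ extends from the generic point to an arc in $M$. Its centre is a point $x'=(V',\beta')\in C_i$.

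Thus $(F^*)^{j-i}V$ and $V'$ are specializations of the same bundle. By semicontinuity there is a nonzero map
$$u:(F^*)^{j-i}V\to V'.$$
Both bundles pull back to the slope stable bundle $E_i$ on $Y$. So both pull back to slope stable bundles of degree $0$ on a general fibre of $\sY\to T$. The pullback of $u$ to that fibre is nonzero, because $\sY\to X$ is dominant. Hence it is an isomorphism.

It follows that $\det u$ is a nonzero section of a numerically trivial line bundle, so $u$ is an isomorphism. As $f^*u$ is a scalar automorphism of $E_i$, we can rescale $u$ to preserve the frames. Therefore $(F^*)^{j-i}x=x'\in C_i$, and Lemma \ref{lift} applies.
\end{proof}

Taking $W$ to be a point, we obtain statement (iii) of the introduction in the following cases.

\begin{cor}
Let $f:Y\to X$ be a morphism of smooth projective varieties over $k$ which induces an isomorphism of \'etale fundamental groups.
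\begin{itemize}
\item[(1)] If $X\subset\PP^n$ has degree $\le d$ and $p>p_0(n,d,r)$, then $f^*$ is an equivalence between the categories of stratified bundles of rank $\le r$.
\item[(2)] If $f$ is movable, then $f^*$ is an equivalence on all stratified bundles. Thus $f$ induces an isomorphism of stratified fundamental group schemes.
\end{itemize}
\end{cor}

\begin{rmks}
(1) Fix a smooth projective geometrically connected variety over a number field and a rank $r$. For all but finitely many primes, part (1) of the corollary applies to every morphism to the geometric reduction which is an isomorphism on $\pi_1$.

(2) Suppose that the data of Theorem \ref{main}, including the base points, are defined over a perfect subfield $k_0\subset k$. Then so is $G$. Indeed, by uniqueness, the points of $R_X$ in its $F$-sequence are fixed by ${\rm Aut}(k/k_0)$.
\end{rmks}

\end{document}
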